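# The minimax rate for bootstrapping a kernel density estimator under strong mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuffner, Lee and Young obtained upper bounds for the error of block bootstrap estimators of the sampling distribution of a kernel density estimator under strong mixing. We determine the exact minimax rate for this problem, over all estimators. For mixing coefficients $O(t^{-\beta})$ with any $\beta>2$, bandwidth $h$, and kernels such as the Epanechnikov or Gaussian, the rate in Kolmogorov distance is
$$n^{5/18}h^{5/2}+n^{-4/9}+\min\{h^{\beta/(\beta+2)},\,(n^{\beta+1}h)^{-1/(2\beta+3)}\}.$$
It is attained by a Poisson bootstrap, and it is polynomially faster than the best previous bound, even the bound that assumes exponential mixing. We also prove a Berry–Esseen bound of order $(nh)^{-1/2}$ and an improved bound for the ordinary moving block bootstrap.

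## 1. Setting and results

### 1.1 The problem

Take the point of estimation to be $0$. Let $K$ be a bounded symmetric probability density with $\int v^4K(v)\,dv<\infty$, and put $\kappa_2=\int v^2K$ and $\nu=\int K^2$. Call $K$ *non-flat* if it is $C^1$ with $K'\ne0$ on some interval. The Epanechnikov, triangular and Gaussian kernels are non-flat.

Fix $\beta>2$, $L\ge2$ and arbitrary constants $M_d\ge2^d$. Let $\mathcal P$ be the class of strictly stationary real sequences $(X_t)_{t\in\mathbb Z}$ satisfying:

* **(A1)** The strong mixing coefficients obey $\alpha(t)\le Lt^{-\beta}$.
* **(A2)** For all $d\ge1$ and distinct $t_1,\dots,t_d$, the vector $(X_{t_1},\dots,X_{t_d})$ has a density bounded by $M_d$.
* **(A3)** The marginal density $f$ has $f(0)\ge1/L$. On $(-1/L,1/L)$ it is $C^4$, with $|f^{(j)}|\le L$ for $0\le j\le4$.

These are the assumptions of Kuffner, Lee and Young [KLY], with two conditions made explicit: uniformity over lags in (A2), and the fourth moment of $K$. Their proofs use these in summing covariances and in the $O(h^4)$ bias remainder.

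Throughout, $h=O(n^{-1/5})$ and $N:=nh\to\infty$. Put
$$Y_t=K(X_t/h),\qquad S=\sum_{t=1}^nY_t,\qquad \hat f_h=S/N,\qquad T=\sqrt N\,(\hat f_h-f(0)),$$
$$\mu=ET,\qquad c_t=\operatorname{Cov}(Y_0,Y_t),\qquad \sigma^2=h^{-1}\sum_{t\in\mathbb Z}c_t .$$
Let $F$ be the distribution function of $T$, and let $\|\cdot\|$ be the supremum norm. The minimax risk is
$$\mathcal R_n=\inf_{\hat F}\sup_{P\in\mathcal P}E_P\|\hat F-F\|,$$
where $\hat F$ ranges over all estimators based on $X_1,\dots,X_n$. Finally, set
$$b_n=n^{5/18}h^{5/2},\qquad \rho_n=\min\{h^{\beta/(\beta+2)},\,(n^{\beta+1}h)^{-1/(2\beta+3)}\}.$$

### 1.2 Previous results

To my knowledge, the best bounds for this problem are those of [KLY, Theorems 1–6]. They optimise an upper bound over a family of block bootstraps, and obtain the following $O_p$ errors at a fixed argument of $F$.

* **Polynomial mixing,** with $nh^3\to\infty$. The bound is at best $n^{-(\beta-1)(\beta-2)/(5\beta^2-5\beta-4)}$. This is always slower than $n^{-1/5}$, and the exponent tends to $0$ as $\beta\downarrow2$.
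* **Exponential mixing.** The bound is at best $h\log n+N^{-1/2}$, which is never below order $(n^{-1}\log n)^{1/3}$.
* **Independent data.** They state the rate $b_n+N^{-1/2}$ for Hall's explicit bias correction [Ha]. This is never below order $n^{-10/27}$.

They prove no lower bounds.

General limit theorems do not give the results below. Tikhomirov's Berry–Esseen bound [T] loses logarithmic factors even under exponential mixing. The Edgeworth expansions of [GH] require exponential mixing and a conditional Cramér condition. Lahiri and Sun [LS] obtain a bound without logarithms for sample quantiles. The kernel estimator bound of [E] and the recent sharp bounds of [JW] use coupling coefficients rather than strong mixing.

### 1.3 New results

Constants $c,C>0$ depend only on $K$, $\beta$, $L$, $(M_d)$ and the bandwidth sequence. All bounds hold for large $n$, uniformly over $\mathcal P$.

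**Theorem 1 (minimax rate).**

(a) If $K$ is non-flat and $N\ge(\log n)^2$, then
$$\mathcal R_n\asymp b_n+n^{-4/9}+\rho_n .$$
The lower bound holds for every kernel.

(b) If $K=\frac12\mathbf 1_{[-1,1]}$, then $\mathcal R_n\asymp b_n+N^{-1/2}$.

**Theorem 2 (Berry–Esseen bound).** For every kernel,
$$\sup_y|F(y)-\Phi((y-\mu)/\sigma)|\le CN^{-1/2},\qquad |\sigma^2-f(0)\nu|\le Ch^{\beta/(\beta+2)}.$$

**Theorem 3 (moving block bootstrap).** For every kernel, the explicitly bias-corrected block bootstrap $F^*$ of [KLY], with bootstrap bandwidth $h$, block length $\ell=\lfloor1/h\rfloor$ and $\lfloor n/\ell\rfloor$ blocks, satisfies
$$E\|F^*-F\|\le C\big(b_n+N^{-1/2}+h^{2\beta/(\beta+2)}\big).$$
If $\beta\ge5$, the last term can be omitted.

These results compare with [KLY] as follows.

* For every $\beta>2$, the rate in Theorem 1(a) is $O(n^{-c}(h+N^{-1/2}))$. It therefore beats their exponential-mixing bound by a power of $n$, at every bandwidth covered.
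* At $h\asymp n^{-1/5}$, the minimax rate is $n^{-2/9}$ for every $\beta>2$.
* We always have $\rho_n\le n^{-\beta/(2\beta+2)}$. For $\beta\ge8$, the rate in (a) is thus $b_n+n^{-4/9}$, which is of order $n^{-4/9}$ when $h\le n^{-13/45}$. This improves even on their rate for independent data. For $\beta<8$, the term $\rho_n$ dominates at some bandwidths.
* Theorem 3 improves their bounds within their own family of estimators. Its bound is $O(N^{-1/2})+o(h)$ for every $\beta>2$. In particular it is $o(n^{-1/5})$ throughout their range $nh^3\to\infty$.

### 1.4 The optimal estimator

Define
$$h_*=n^{-(\beta+2)/(2\beta+2)},\qquad \ell_0=\lceil h^{-2/(\beta+2)}\rceil,\qquad \ell_1=\lceil (n/h^2)^{1/(2\beta+3)}\rceil .$$
Since $\beta>2$ and $nh^5=O(1)$, both $\ell_0h$ and $\ell_1h$ are at most $n^{-c_1}$ for some $c_1>0$. Direct calculation gives
$$\ell_0^{-\beta}\asymp(\ell_0h)^2,\qquad h^{-1}\ell_1^{-1-\beta}\asymp\sqrt{\ell_1/n},\tag{1}$$
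$$\begin{aligned}h\le h_*&\ \Longrightarrow\ \rho_n\asymp\ell_0h,\quad n\ell_0h^2\le2;\\ h>h_*&\ \Longrightarrow\ \rho_n\asymp\sqrt{\ell_1/n},\quad \ell_1\ge\ell_0,\quad n\ell_1h^2\ge1.\end{aligned}\tag{2}$$

With the pilot bandwidth $g=n^{-1/9}$ and $\tau=\sqrt Nh^2/(3g^2)$, put
$$\hat a=(4\hat f_g-\hat f_{2g})/3,\qquad \hat\mu=\tau(\hat f_{2g}-\hat f_g),\qquad \hat\sigma^2=\nu\hat a+\hat\Delta .$$
Here $\hat\Delta=0$ if $h\le h_*$. If $h>h_*$, take $\ell=\ell_1$ and the trapezoidal window $w_t=\min\{1,(2-|t|/\ell)_+\}$ of Politis and Romano [PR], and put
$$\hat\Delta=\frac{2}{(n-2\ell)h}\sum_{s=1}^{n-2\ell}\sum_{t=1}^{2\ell}w_tY_sY_{s+t}-\frac{3\ell}{h}\Big(\frac Sn\Big)^2 .$$

For $a',\sigma'>0$, let $G_{\mu',\sigma',a'}$ be the distribution function of
$$\mu'+\sigma'\,\frac{\sum_jK(V_j)-Na'}{\sqrt{Na'\nu}},$$
where $\{V_j\}$ is a Poisson process on $\mathbb R$ with intensity $Na'$. Our estimator is $\hat F=G_{\hat\mu,\hat\sigma,\hat a}$. If $\hat a\le0$ or $\hat\sigma^2\le0$, take $\hat F=\Phi$. The tuning uses $\beta$, but the choice $\beta=8$ serves for all faster mixing rates.

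## 2. Moments and covariances

Put $r_n=b_n+n^{-4/9}$. We use the elementary bounds
$$h^2\le CN^{-1/2},\qquad \sqrt Nh^4\le Cb_n,\qquad h^2\le h^{7/5}n^{-1/25}=(n^{-4/9})^{11/25}b_n^{14/25}\le r_n.\tag{3}$$

Fix $\gamma\in(2,\beta)$ and define $p>2$ by $\beta(1-2/p)=\gamma$. For complex variables, write $\operatorname{Cov}(R,R')=ERR'-ER\,ER'$. Suppose $R$ is a function of $(X_s)_{s\le j}$ and $R'$ is a function of $(X_s)_{s\ge j+t}$. The Davydov and Ibragimov inequalities [R, Chapter 1] give
$$|\operatorname{Cov}(R,R')|\le C\min\{t^{-\gamma}\|R\|_p\|R'\|_p,\ t^{-\beta}\|R\|_\infty\|R'\|_\infty\}.\tag{4}$$

**Lemma 1 (counting).** Let $W_t=\tilde K(X_t/h)$, where $0\le\tilde K\le C$ and $\int\tilde K\le Q$. Let $I\subset\mathbb Z$ have $|I|\le Cm$, and suppose $\eta:=mhQ\le C$. The sum of $EW_{t_1}\cdots W_{t_r}$ over the tuples in $I^r$ with at least $j$ distinct entries is at most $C_r\eta^j$.

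*Proof.* There are at most $C_rm^d$ tuples with exactly $d$ distinct entries. By (A2), each contributes at most $C_r(hQ)^d$. Sum over $j\le d\le r$. ∎

Write $W(I)=\sum_{t\in I}W_t$ and $\bar W(I)=W(I)+EW(I)$. When $\tilde K=K$, write $B(I)$ and $\bar B(I)$ instead. We often use the following consequence of Lemma 1, obtained by expanding the product. For disjoint blocks $I_k$ of size at most $Cm$, a product of a bounded number of factors $\bar W(I_k)$ that involves at least $j$ different blocks has expectation $O(\eta^j)$.

The next lemma recovers the full mixing exponent $\beta$ for short blocks.

**Lemma 2.** Let $\ell h\le n^{-c_1}$. Let $I,I'$ be intervals of length at most $3\ell$, at distance at least $r\ell$, where $r\ge1$. Let $R,R'$ be functions of the observations in $I,I'$ respectively, with $|R|\le1+B(I)^2$ and $|R'|\le1+B(I')^2$. Then
$$|\operatorname{Cov}(R,R')|\le C\ell^{-\beta}r^{-\gamma}.$$

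*Proof.* Let $\bar K=\max(1,\sup K)$, and fix an integer $d\ge\max(2p,\beta p/c_1)$. On the event $\mathcal E=\{B(I)>2d\bar K\}$, the sum of $Y_{t_1}\cdots Y_{t_d}$ over distinct indices in $I$ is at least $(B(I)/2)^d$, as one sees by summing over the indices one at a time. Lemma 1 gives
$$E|R\mathbf 1_{\mathcal E}|^p\le CE[B(I)^d\mathbf 1_{\mathcal E}]\le C(\ell h)^d\le Cn^{-\beta p}\le C\ell^{-\beta p}.$$
So $R$ is the sum of a variable bounded by $C$ and a variable of $L^p$ norm at most $C\ell^{-\beta}$. The same holds for $R'$. Apply the second bound in (4) to the two bounded parts, and the first bound to the other three pairs. ∎

**Lemma 3.**

(a) $\sum_t|c_t|\le Ch$. This holds for any bandwidth $h\in(0,1]$.

(b) For every $q\ge1$, $\ |\operatorname{Var}(Y_1+\dots+Y_q)-qh\sigma^2|\le Ch^{2\beta/(\beta+2)}$.

(c) If $\ell h\le n^{-c_1}$, then $\sigma^2=f(0)\nu+\Delta_\ell+O(h^2+h^{-1}\ell^{-1-\beta})$, where
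$$\Delta_\ell=h^{-1}\Big\{2\sum_{t=1}^{2\ell}w_tEY_0Y_t-3\ell(EY_0)^2\Big\}.$$

(d) $|\sigma^2-f(0)\nu|\le Ch^{\beta/(\beta+2)}$. In particular, $\sigma^2\asymp1$.

*Proof.* (a) We have $c_0\le Ch$, and $|c_t|\le C\min(h^2,t^{-2})$ for $t\ne0$.

(b) The difference equals $-2\sum_{1\le s\le q<t}c_{t-s}$. Cut both sides of $q$ into blocks of length $\ell_0$, starting from $q$; the leftmost block may be shorter. The adjacent pair of blocks contributes $O((\ell_0h)^2)$ by Lemma 1. At most $r+1$ pairs are separated by exactly $r\ge1$ blocks, and each contributes $O(\ell_0^{-\beta}r^{-\gamma})$ by Lemma 2. The sum converges because $\gamma>2$. Now use (1).

(c) Let $\Lambda(x)=(1-|x|)_+$ and $B_r=B((r\ell,(r+1)\ell])$. Then
$$\operatorname{Cov}(B_0,B_r)=\ell\sum_t\Lambda(t/\ell-r)c_t,\qquad 1-w_t=\sum_{|r|\ge2}\Lambda(t/\ell-r).$$
By Lemma 2,
$$\sum_t(1-w_t)c_t=\ell^{-1}\sum_{|r|\ge2}\operatorname{Cov}(B_0,B_r)=O(\ell^{-1-\beta}).$$
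Since $\sum_tw_t=3\ell$, we have $\sum_tw_tc_t=EY_0^2+h\Delta_\ell$. Finally, $h^{-1}EY_0^2=f(0)\nu+O(h^2)$ by the symmetry of $K$.

(d) By (A2), $|\Delta_\ell|\le C\ell h$. Take $\ell=\ell_0$ in (c). ∎

## 3. The characteristic function

The telescoping expansions in this section are in the tradition of Tikhomirov [T] and Heinrich [He]. The additional ingredient is sparsity. A block of length $m\ll1/h$ rarely contains an observation near $0$, yet a gap of one such block already makes the mixing coefficient polynomially small. We use different block lengths at low and high frequencies.

Let $\chi(x)=e^{ix}-1-ix+x^2/2$. Then $|\chi(x)|\le|x|^3$, $|\chi'(x)|\le x^2$ and $|\chi''(x)|\le|x|$. The last bound gives
$$|\chi(x+y)-\chi(x)-\chi(y)|\le|xy|(|x|+|y|).\tag{5}$$
Define
$$A(t)=it\mu-\tfrac12\sigma^2t^2+Nf(0)\int\chi\big(tK(v)/\sqrt N\big)\,dv .$$
Fix $u_0\in(0,1/\bar K]$ so small that $\operatorname{Re}A(t)\le-ct^2$ for $|t|\le u_0\sqrt N$.

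For a sufficiently large fixed $v_0$,
$$\int_{-v_0}^{v_0}(1-\cos uK(v))\,dv\ge c\min(u^2,1),\qquad E(1-\cos uY_0)\ge c_0h\min(u^2,1).\tag{6}$$
These hold for $|u|\le u_0$ for every kernel, and for all $u$ if $K$ is non-flat. For $|u|\le u_0$, the first bound follows from $1-\cos x\ge x^2/4$ on $[-1,1]$. If $K$ is non-flat, then $K(V)$ has a density when $V$ is uniform on a suitable interval. The modulus of its characteristic function is therefore bounded away from $1$ on $|u|\ge u_0$, which gives the first bound there. The second bound follows from the first because $f\ge1/(2L)$ near $0$.

**Lemma 4 (low frequencies).** For $|t|\le u_0\sqrt N$,
$$|Ee^{itT}-e^{A(t)}|\le Cn^{-1/2}(t^2+|t|^3).$$

*Proof.* Put $u=t/\sqrt N$ and $m=\lceil h^{-1/2}\rceil$. Partition $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_q$ with lengths in $[m,2m]$. Write $B_k=B(I_k)$, $\bar B_k=\bar B(I_k)$ and $\xi_k=B_k-EB_k$, all taken to be zero for $k>q$. Define
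$$d_k=e^{iu\xi_k}-1,\qquad \Pi_k=\exp\Big(iu\sum_{j\ge k}\xi_j\Big),\qquad \phi_k=E\Pi_k .$$
Then $|d_k|\le|u|\bar B_k$, $\ |d_k-iu\xi_k|\le u^2\bar B_k^2$, and $\Pi_k-\Pi_{k+1}=d_k\Pi_{k+1}$.

Suppose $R$ depends on the blocks up to $k$, and $R'$ on the blocks from $k+r$ on, where $r\ge1$. Suppose each is bounded in modulus by a product of one or two factors $\bar B_j$ from its own side. Then
$$|\operatorname{Cov}(R,R')|\le Chr^{-\gamma}.\tag{7}$$
For $r=1$ this follows from Lemma 1, since $(mh)^2\le Ch$. For $r\ge2$ it follows from (4) and Lemma 1, since $m^{-\gamma}\le h$.

*Step 1: one block.* We have $|\chi(u\xi_k)-\chi(uB_k)|\le|u|^3\bar B_k^2\,EB_k$. Repeated use of (5) gives
$$\Big|\chi(uB_k)-\sum_{s\in I_k}\chi(uY_s)\Big|\le|u|^3B_k\sum_{s<s'\in I_k}Y_sY_{s'} .$$
By Lemma 1, both right-hand sides have expectation $O(h|u|^3)$. Hence
$$Ed_k=-\tfrac12u^2\operatorname{Var}\xi_k+|I_k|E\chi(uY_0)+O(h|u|^3).\tag{8}$$

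*Step 2: interaction with later blocks.* Let $D=d_k-Ed_k$, so that $ED=0$ and $|D|\le3|u|\bar B_k$. Then
$$\phi_k=(1+Ed_k)\phi_{k+1}+\sum_{j>k}E[Dd_j\Pi_{j+1}].$$
Fix $j=k+r$ and put $j'=j+r+1$. Telescoping gives the identity
$$\begin{aligned}E[Dd_j\Pi_{j+1}]-E[Dd_j]\phi_{k+1}={}&\sum_{j<l<j'}\operatorname{Cov}(D,d_jd_l\Pi_{l+1})+\sum_{l\ge j'}\operatorname{Cov}(Dd_j,d_l\Pi_{l+1})\\&+E[Dd_j](\phi_{j'}-\phi_{k+1}).\end{aligned}$$
By (7) and the bound $|\phi_{j'}-\phi_{k+1}|\le Cr|u|$, each of the three terms is $O(h|u|^3r^{1-\gamma})$. Also by (7),
$$E[Dd_j]=\operatorname{Cov}(d_k,d_j)=-u^2\operatorname{Cov}(\xi_k,\xi_j)+O(h|u|^3r^{-\gamma}).$$
These errors are summable in $r$ because $\gamma>2$. Together with (8), this gives
$$\phi_k=(1+\lambda_k)\phi_{k+1}+O(h|u|^3),\qquad \lambda_k=-\tfrac12u^2v_k+|I_k|E\chi(uY_0),$$
where
$$v_k=\operatorname{Var}\xi_k+2\sum_{j>k}\operatorname{Cov}(\xi_k,\xi_j)=|I_k|EY_0^2+O(h).$$

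*Step 3: iteration.* By (6), and since $m\to\infty$,
$$\operatorname{Re}\lambda_k=-|I_k|E(1-\cos uY_0)+O(hu^2)\le0 .$$
Also $|\lambda_k|^2\le Chu^4$. Thus $\phi_k=e^{\lambda_k}\phi_{k+1}+O(h|u|^3)$ with $|e^{\lambda_k}|\le1$. Iterating,
$$\Big|\phi_1-\exp\sum_k\lambda_k\Big|\le Cqh|u|^3\le Cnh^{3/2}|u|^3=Cn^{-1/2}|t|^3 .$$
Here
$$\sum_k\lambda_k=-\frac{t^2\operatorname{Var}S}{2N}+N\int\chi(uK(v))f(hv)\,dv .$$
Lemma 3(b) gives $\operatorname{Var}(S)/N=\sigma^2+O(1/n)$, and $|f(hv)-f(0)|\le Ch|v|$. So $it\mu+\sum_k\lambda_k$ differs from $A(t)$ by $O(t^2/n+hN^{-1/2}|t|^3)$. Both have non-positive real part, and $Ee^{itT}=e^{it\mu}\phi_1$. The lemma follows. ∎

The next lemma takes the place of a conditional Cramér condition.

**Lemma 5 (high frequencies).** Let $0<|u|\le h^{-1/2}$, and suppose that (6) holds at $u$. With $\omega=\min(|u|,1)$ and $U=\max(|u|,1)$,
$$|Ee^{iuS}|\le Ce^{-cN\omega^2}+\frac{Ch^2U^{6/5}}{\log n}.$$

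*Proof.* The function $\tilde K=|e^{iuK}-1|/\omega$ is bounded by a constant. It satisfies $\int\tilde K\le Q:=CU^{1/5}$. To see this, split the integral at $|v|=U^{1/5}$, and on the outer part use $\tilde K\le UK$ and the fourth moment of $K$.

Put
$$\epsilon=\min\Big\{\frac1{20},\frac{\gamma-2}{40}\Big\},\qquad m=\lfloor n^{-\epsilon}U^{-2/5}h^{-1}\rfloor,\qquad \eta=mhQ .$$
Then $n^{1/10}\le m\le n$, $\ \eta\le Cn^{-\epsilon}$ and $\eta^2\le Cn^{-\epsilon}mh$.

Partition $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_q$ with lengths in $[m,2m]$. In this proof, set
$$Z_k=e^{iuB(I_k)},\quad z_k=EZ_k,\quad D_k=Z_k-z_k,\quad \Pi_k=Z_k\cdots Z_q,\quad \phi_k=E\Pi_k,$$
with $\Pi_{q+1}=1$. Both $|Z_k-1|$ and $|D_k|$ are at most $\omega\bar W(I_k)$.

For numbers $a_s$ of modulus one,
$$\Big|\prod a_s-1-\sum(a_s-1)\Big|\le\sum_{s<s'}|a_s-1||a_{s'}-1|.$$
By Lemma 1, therefore, $z_k-1=|I_k|E(e^{iuY_0}-1)+O(\omega^2\eta^2)$ and $|z_k-1|\le C\omega\eta$. By (6),
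$$|z_k|^2\le1-2c_0mh\omega^2+C\omega^2\eta^2 .$$
Since $\eta^2=o(mh)$, we obtain $|z_k|\le1-2\zeta$, where $\zeta=c_0mh\omega^2/4$.

Fix an integer $J\ge\gamma/\epsilon$. For $k\le q-J$, successive substitution of $Z=z+D$ gives
$$\Pi_k=z_k\Pi_{k+1}+\sum_{j=1}^{J-1}z_{k+j}D_k\cdots D_{k+j-1}\Pi_{k+j+1}+D_k\cdots D_{k+J-1}\Pi_{k+J}.$$
The last term has expected modulus at most $C\omega^2\eta^J\le C\omega^2m^{-\gamma}$.

In the $j$th term of the sum, block $k+j$ is absent. Write $\Pi_{k+j+1}=1+\sum_{l=k+j+1}^q(Z_l-1)\Pi_{l+1}$ and apply (4) to each summand. This gives
$$|\operatorname{Cov}(D_k\cdots D_{k+j-1},\Pi_{k+j+1})|\le C\omega^2\sum_{r\ge1}(rm)^{-\gamma}\le C\omega^2m^{-\gamma}.$$
Moreover, $E[D_k\cdots D_{k+j-1}]$ is zero for $j=1$, and is $O(\omega^2\eta^2)=o(\zeta)$ for $j\ge2$. Consequently
$$|\phi_k|\le(1-\zeta)\max_{k<l\le k+J}|\phi_l|+C\omega^2m^{-\gamma}.$$
Starting at $k=1$, we can iterate this $\lfloor(q-1)/J\rfloor$ times. As $q\ge n/(2m)$,
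$$|\phi_1|\le Ce^{-cN\omega^2}+Cm^{-\gamma-1}h^{-1}.$$
Finally,
$$m^{-\gamma-1}h^{-1}\le Cn^{-(\gamma-2)/10+3\epsilon}\,h^2U^{6/5},$$
and the exponent of $n$ is negative. ∎

## 4. Upper bounds

Let $F_1,F_2$ be distribution functions with characteristic functions $\psi_1,\psi_2$. Esseen's inequality [P, §5.1] states that, if $F_2$ has a density bounded by $D$, then for every $H>0$,
$$\|F_1-F_2\|\le C\int_{-H}^H\frac{|\psi_1-\psi_2|}{|t|}\,dt+\frac{CD}H .$$
Without the density assumption, we have
$$\|F_1-F_2\|\le C\int_{-H}^H\frac{|\psi_1-\psi_2|}{|t|}\,dt+\frac CH\int_{-H}^H|\psi_2|\,dt.\tag{9}$$
To obtain (9), compare both $F_1$ and $F_2$ with the law whose characteristic function is $\psi_2(t)(1-|t|/H)_+$. That law has a density bounded by $\int_{-H}^H|\psi_2|$.

### Proof of Theorem 2

The variance bound is Lemma 3(d). Apply (9) with $F_1=F$, $\psi_2(t)=e^{it\mu-\sigma^2t^2/2}$ and $H=u_0\sqrt N$. The last term of (9) is $O(N^{-1/2})$.

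For $|t|\le H$ we have $|e^{A(t)}-\psi_2(t)|\le CN^{-1/2}|t|^3e^{-ct^2}$. By Lemma 4, the range $|t|\le\min(\log n,H)$ contributes $O(N^{-1/2}+n^{-1/2}\log^3n)$.

By Lemma 5, the remaining range, if non-empty, contributes $O(e^{-c\log^2n}\log n+h^2)$. All these terms are $O(N^{-1/2})$, by (3) and $N=O(n^{4/5})$. ∎

### The compound Poisson approximation

**Proposition 6.** Let $K$ be non-flat and $N\ge\log^2n$. There is a constant $\delta_0>0$ such that, whenever
$$\delta:=|\mu'-\mu|+|\sigma'^2-\sigma^2|+|a'-f(0)|\le\delta_0,$$
we have $\|F-G_{\mu',\sigma',a'}\|\le C(\delta+r_n)$.

*Proof.* Put $s=\sigma'/\sqrt{a'\nu}$. By Lemma 3(d), $|s-1|\le C(\delta+h^{1/2})\le1/2$. The characteristic function of $G_{\mu',\sigma',a'}$ is $e^{\tilde A(t)}$, where
$$\tilde A(t)=it\mu'-\tfrac12\sigma'^2t^2+Na'\int\chi\big(stK(v)/\sqrt N\big)\,dv .$$
By (6),
$$\operatorname{Re}\tilde A(t)=-Na'\int\big(1-\cos(stK/\sqrt N)\big)\le-c\min(t^2,N).$$
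The bounds on $\chi$ and $\chi'$, together with $N^{-1/2}h^{1/2}=n^{-1/2}$, give
$$|A(t)-\tilde A(t)|\le C(\delta+n^{-1/2})(|t|+|t|^3).$$

Apply (9) with $\psi_2=e^{\tilde A}$ and $H=n^{4/9}$. Its last term is $O(n^{-4/9})$.

On $|t|\le u_0\log n$ we have $|e^A-e^{\tilde A}|\le|A-\tilde A|e^{-ct^2}$. By Lemma 4, this range contributes $O(\delta+n^{-1/2}\log^3n)$.

On $u_0\log n<|t|\le H$, Lemma 5 applies with $u=t/\sqrt N$ and $U\le n^{-1/18}h^{-1/2}$. This range contributes
$$O\big(e^{-c\log^2n}\log n+h^{7/5}n^{-1/15}\big),$$
which is $O(r_n)$ by (3). ∎

### Proof of the upper bound in Theorem 1(a)

Since $f$ is bounded, its third-order Taylor remainder at $0$ is $O(x^4)$ on all of $\mathbb R$. Together with Lemma 3(a), this gives, for any bandwidth $k\le1$,
$$E\hat f_k=f(0)+\tfrac12\kappa_2f''(0)k^2+O(k^4),\qquad \operatorname{Var}\hat f_k\le\frac C{nk}.\tag{10}$$
Using $k=g,2g,h$ and (3), we obtain
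$$E|\hat a-f(0)|\le Cn^{-4/9},\qquad E|\hat\mu-\mu|\le C(\tau n^{-4/9}+\sqrt Nh^4)\le Cb_n.\tag{11}$$

We claim that
$$E|\hat\sigma^2-\sigma^2|\le C(r_n+\rho_n).\tag{12}$$
For $h\le h_*$, this follows from (11) and Lemma 3(d).

Let $h>h_*$ and $\ell=\ell_1$. In the double sum defining $\hat\Delta$, group $s$ into consecutive runs of length $\ell$, the last possibly shorter. This writes the sum as $\sum_jR_j$, with $O(n/\ell)$ terms. Each $R_j$ depends on an interval $I_j$ of length at most $3\ell$, and $0\le R_j\le B(I_j)^2$. Every monomial in $R_j^2$ has at least two distinct indices, so $ER_j^2\le C(\ell h)^2$ by Lemma 1.

Use this bound for covariances with $|j-j'|\le3$, and Lemma 2 for the rest. Since $\ell\ge\ell_0$,
$$\operatorname{Var}\sum_jR_j\le C\frac n\ell\big\{(\ell h)^2+\ell^{-\beta}\big\}\le Cn\ell h^2 .$$
So the first term of $\hat\Delta$ has standard deviation $O(\sqrt{\ell/n})$. It is unbiased for the first term of $\Delta_\ell$.

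For the second term, $\operatorname{Var}(S/n)\le Ch/n$ gives
$$\frac\ell hE\big|(S/n)^2-(EY_0)^2\big|\le C\frac\ell h\Big(\frac hn+h\sqrt{\frac hn}\Big)\le C\sqrt{\ell/n}.$$
Thus $E|\hat\Delta-\Delta_\ell|\le C\sqrt{\ell/n}$. Now (12) follows from Lemma 3(c), (1)–(3) and (11).

Let $\hat\delta$ be the value of $\delta$ at $(\hat\mu,\hat\sigma^2,\hat a)$. We may assume $\delta_0$ is so small that $\hat\delta\le\delta_0$ forces $\hat a,\hat\sigma^2>0$. If $\hat\delta\le\delta_0$, apply Proposition 6. Otherwise use $\|\hat F-F\|\le1\le\hat\delta/\delta_0$. By (11) and (12),
$$E\|\hat F-F\|\le C(E\hat\delta+r_n)\le C(r_n+\rho_n).\qquad∎$$

### Proof of Theorem 3

Let $\ell=\lfloor1/h\rfloor$ and $q=\lfloor n/\ell\rfloor\asymp N$. Draw $B_1^*,\dots,B_q^*$ independently and uniformly from the block sums $B_{(j)}=Y_j+\dots+Y_{j+\ell-1}$, $1\le j\le n-\ell+1$. The estimator $F^*$ is the conditional distribution function of
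$$T^*=(q\ell h)^{-1/2}\sum_{j=1}^q(B_j^*-E^*B_j^*)+\mu^*,\qquad \mu^*=\tau(\tilde f_{2g}-\hat f_g).$$
Here $\tilde f_{2g}$ is the average, over all blocks, of the within-block density estimate with bandwidth $2g$. This is the statistic of [KLY] with $k_1=h$, $k_2=2g$ and $k_3=g$.

The estimate $\tilde f_{2g}$ is a weighted kernel estimate whose weights sum to $1$ and lie in $[0,2/n]$. So it satisfies (10), and $E|\mu^*-\mu|\le Cb_n$ as in (11).

Let $m_r=E^*(B_1^*)^r$ for $r=1,2,3$. By Lemma 1 and (4), $\operatorname{Cov}(B_{(j)}^r,B_{(j')}^r)$ is always $O(1)$, and is $O(|j-j'|^{-\gamma})$ for $|j-j'|\ge2\ell$. Hence $Em_r=EB_{(1)}^r\le C$ and $\operatorname{Var}m_r\le C\ell/n\le C/N$.

The conditional variance of $T^*$ is $v^*=(m_2-m_1^2)/(\ell h)$. By these bounds and Lemma 3(b),
$$E|v^*-\sigma^2|\le C\big(N^{-1/2}+h^{2\beta/(\beta+2)}\big).$$
If $v^*\ge\sigma^2/2$, the classical Berry–Esseen theorem for independent summands gives
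$$\sup_y|F^*(y)-\Phi((y-\mu)/\sigma)|\le C\big(q^{-1/2}m_3+|v^*-\sigma^2|+|\mu^*-\mu|\big).$$
If $v^*<\sigma^2/2$, the same bound holds trivially. Take expectations and apply Theorem 2.

For $\beta\ge5$,
$$h^{2\beta/(\beta+2)}\le h^{10/7}=(N^{-1/2})^{5/14}b_n^{9/14}\le N^{-1/2}+b_n.\qquad∎$$

### Proof of the upper bound in Theorem 1(b)

Use the normal law with mean $\hat\mu$ and variance $\hat\sigma^2$, or $\Phi$ if $\hat\sigma^2\le0$. The bounds (11) and (12) hold for every kernel. By Theorem 2, the risk is $O(N^{-1/2}+r_n+\rho_n)$. Finally, $n^{-4/9}\le N^{-1/2}$ and $\rho_n\le\sqrt{\ell_1/n}\le N^{-1/2}$. ∎

## 5. Lower bounds

We use Le Cam's two-point method. Let $P_0\in\mathcal P$ be the i.i.d. uniform sequence on $[-\frac12,\frac12]$, and let $P_1=P_{1,n}\in\mathcal P$. Subscripts $0$ and $1$ refer to these laws.

Suppose the two laws of $(X_1,\dots,X_n)$ are at total variation distance at most $1/2$. This holds, in particular, if their $\chi^2$ divergence is at most $1$. Integrating the triangle inequality against the minimum of the two laws gives
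$$\mathcal R_n\ge\tfrac14\|F_1-F_0\|.\tag{13}$$

**Lemma 7.** Suppose that $|f_1(0)-1|\le n^{-4/9}$ and $\delta:=|\mu_1-\mu_0|+|\sigma_1^2-\sigma_0^2|\to0$. Then
$$\|F_1-F_0\|\ge c\delta-o(n^{-4/9}).$$

*Proof.* We have $\mu_0=O(\sqrt Nh^4)\to0$ and $\sigma_0^2\to\nu$. So $A_0(t)$ and $A_1(t)$ converge to $-\nu t^2/2$, uniformly on $[0,1]$. Their integral terms differ by $O(N^{-1/2}n^{-4/9})$. By Lemma 4, uniformly on $[0,1]$,
$$E_1e^{itT}-E_0e^{itT}=e^{-\nu t^2/2}\big\{it(\mu_1-\mu_0)-\tfrac12t^2(\sigma_1^2-\sigma_0^2)\big\}+o(\delta+n^{-4/9}).$$
Let $\vartheta$ be a smooth probability density with compact support in $(0,1)$, and put $\Psi(x)=\int e^{itx}\vartheta(t)\,dt$. Integrate the last display against $\vartheta$, and take real and imaginary parts. This gives
$$|E_1\Psi(T)-E_0\Psi(T)|\ge c\delta-o(n^{-4/9}).$$
Integration by parts bounds the left side by $\|F_1-F_0\|\int|\Psi'|$. The integral is finite because $\Psi$ is a Schwartz function. ∎

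### 5.1 The terms $b_n$ and $n^{-4/9}$

Fix $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=0$ and $\psi(x)=1+x^2$ near $0$. Let $P_1$ be i.i.d. with density
$$f_1(x)=1+\epsilon g^4\psi(x/g),\qquad |x|\le\tfrac12 .$$
For a small constant $\epsilon>0$, we have $P_1\in\mathcal P$. Since $ng^9=1$, the $\chi^2$ divergence of the samples is $(1+\epsilon^2g^9\int\psi^2)^n-1\le1$.

We have $\psi(x)=1+x^2+O(x^4)$ on $\mathbb R$, and $h/g\to0$. Therefore
$$\mu_1-\mu_0=\epsilon\sqrt Ng^4\int K(v)\{\psi(hv/g)-1\}\,dv\sim\epsilon\kappa_2b_n,\qquad \sigma_1^2-\sigma_0^2\sim\epsilon\nu n^{-4/9}.$$
Lemma 7 and (13) give
$$\mathcal R_n\ge c(b_n+n^{-4/9}).\tag{14}$$

Now let $K=\frac12\mathbf 1_{[-1,1]}$. Under $P_j$, the statistic $T$ lies in the lattice $N^{-1/2}(\frac12\mathbb Z-Nf_j(0))$. Decrease $\epsilon$ by a factor of at most $2$, depending on $n$, so that $2N\epsilon g^4\notin\mathbb Z$. The two lattices are then disjoint.

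Under $P_0$, $2S$ is binomial with variance at most $2N$. By Chebyshev's inequality it has an atom of mass at least $cN^{-1/2}$. Hence $\|F_1-F_0\|\ge cN^{-1/2}/2$. With (13) and (14), this completes the proof of Theorem 1(b).

### 5.2 The term $\rho_n$

We construct a stationary process with exactly uniform marginals whose visits near $0$ tend to occur in pairs. For a small constant $\epsilon>0$, take
$$(\ell,\theta)=\begin{cases}(\ell_0,\ \epsilon),&h\le h_*,\\ \big(\ell_1,\ \epsilon(n\ell_1h^2)^{-1/2}\big),&h>h_*.\end{cases}$$
By (1) and (2), with constants independent of $\epsilon$,
$$\theta\le\epsilon,\qquad \theta(\ell h)^2\le C\epsilon\ell^{-\beta},\qquad \theta^2n\ell h^2\le2\epsilon^2,\qquad \theta\ell h\asymp\epsilon\rho_n.\tag{15}$$

**The law of a block.** Take $v_0$ so large that $K$ is not almost everywhere constant on $[-v_0,v_0]$. Choose $\varphi$ supported there, with $|\varphi|\le1$, $\int\varphi=0$ and $\int\varphi K>0$. On $[-\frac12,\frac12]^\ell$ define
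$$\Gamma(x)=\sum_{s<t}\varphi(x_s/h)\varphi(x_t/h)\prod_{r\ne s,t}\mathbf 1\{|x_r|>v_0h\}.$$
At most one summand is non-zero at any point. Hence $|\Gamma|\le1$ and $\int\Gamma^2\le\int|\Gamma|\le C(\ell h)^2$.

Since $\int\varphi=0$, the function $1+\theta\Gamma$ is a probability density, bounded by $2$, with uniform one-dimensional marginals. Its two-dimensional marginals are
$$1+\theta(1-2v_0h)^{\ell-2}\varphi(x/h)\varphi(y/h).\tag{16}$$

**The process.** Let $(\iota_s,U_s,U_s')_{s\in\mathbb Z}$ be i.i.d. triples with independent components. The mark $\iota_s$ is Bernoulli$(1/\ell)$, and $U_s,U_s'$ are uniform on $[-\frac12,\frac12]$.

Call $\{s,\dots,s+\ell-1\}$ *active* if its marks are $(1,0,\dots,0)$. Active blocks are disjoint. A given block is active with probability $\pi_\ell=\ell^{-1}(1-1/\ell)^{\ell-1}\asymp1/\ell$.

Outside active blocks, set $X_t=U_t$. On an active block starting at $s$, let the $X$'s have density $1+\theta\Gamma$, maximally coupled to $(U_s,\dots,U_{s+\ell-1})$ using the extra randomness $U_s'$. The two vectors then differ with probability $\frac\theta2\int|\Gamma|$. The resulting process, with law $P_1$, is stationary.

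**Membership in $\mathcal P$.** The marginal is uniform, so (A3) holds. Given the marks, any $d$ coordinates have a density bounded by $2^d$. Averaging over the marks gives (A2).

Each $X_t$ depends only on the triples with $|s-t|<\ell$, so $\alpha(t)=0$ for $t\ge2\ell$. For smaller $t$, let $X'$ be obtained from $X$ by restoring the $U$'s on the active block containing both $0$ and $1$, if there is one. Then $(X_t')_{t\le0}$ and $(X_t')_{t\ge1}$ depend on disjoint sets of triples, so they are independent. By (15),
$$\alpha(t)\le\alpha(1)\le3P(X\ne X')\le C\theta(\ell h)^2\le C\epsilon\ell^{-\beta}\le(2\ell)^{-\beta}$$
for small $\epsilon$. This proves (A1).

**Closeness to $P_0$.** At most $n/\ell+2$ active blocks meet $\{1,\dots,n\}$, and taking marginals cannot increase $\chi^2$ divergence. Given the marks, the divergence of the sample from $P_0$ is therefore at most
$$\Big(1+\theta^2\int\Gamma^2\Big)^{n/\ell+2}-1\le e^{C\theta^2n\ell h^2}-1\le1$$
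for small $\epsilon$. So each conditional law is within total variation distance $1/2$ of the sample law under $P_0$. By convexity, so is their mixture.

**Separation.** The marginals agree, so $\mu_1=\mu_0$ and $f_1(0)=1$. The expected number of $t\ne0$ sharing an active block with $0$ is $\pi_\ell\,\ell(\ell-1)$. By (16), (15) and $\ell h\to0$,
$$\sigma_1^2-\sigma_0^2=\pi_\ell\,\ell(\ell-1)\,\theta h\,(1-2v_0h)^{\ell-2}\Big(\int\varphi K\Big)^2\asymp\theta\ell h\asymp\rho_n .$$

Lemma 7 and (13) give $\mathcal R_n\ge c\rho_n-o(n^{-4/9})$. Averaging this with (14) gives
$$\mathcal R_n\ge c(b_n+n^{-4/9}+\rho_n),$$
which completes the proof of Theorem 1. ∎
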